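\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\title{Monodromy for $l=p$ from monodromy for $l\neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

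\begin{document}
\maketitle

\begin{abstract}
Let $\Pi$ be a regular algebraic, conjugate self-dual, cuspidal automorphic
representation of $GL_n$ over a CM field. Caraiani proved that its $l$-adic
Galois representation matches the local Langlands correspondence at the places
above $l$, monodromy operator included. Her proof constructs a new weight
spectral sequence in log crystalline cohomology. We give a short proof which
needs no such construction. We blow up the relevant Shimura variety to make it
semistable, and show by an argument with algebraic cycles that the $\Pi$-parts
of the spectral sequences of Mokrane and of Rapoport--Zink are isomorphic. The
purity needed for $l=p$ then follows from the purity known for $l\neq p$.
\end{abstract}

\section{Introduction}

We give a short proof of the following theorem of Caraiani \cite{C2}, by
deducing it from her earlier work \cite{C1} on the case $l\neq p$.

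\begin{thm}\label{main}
Let $L$ be a CM field with complex conjugation $c$, let $n\geq2$, and let $\Pi$
be a cuspidal automorphic representation of $GL_n(\A_L)$ such that
\begin{itemize}
\item $\Pi^\vee\simeq\Pi\circ c$;
\item $\Pi$ is cohomological with respect to an irreducible algebraic
representation of $GL_n(L\otimes_\Q\C)$.
\end{itemize}
Fix a prime $l$ and an isomorphism $\iota_l:\Qb_l\to\C$, and write
$R_l(\Pi):\Gal(\bar L/L)\to GL_n(\Qb_l)$ for the representation constructed in
\cite{Sh,CH}. Then, for every place $y\mid l$ of $L$,
\[
\WD\bigl(R_l(\Pi)|_{\Gal(\bar L_y/L_y)}\bigr)^{F\text{-}ss}\simeq
\iota_l^{-1}\cL_{n,L_y}(\Pi_y).
\]
\end{thm}

In this statement $\cL_{n,L_y}$ is the geometrically normalized local Langlands
correspondence, $\WD$ is Fontaine's functor from de Rham representations to
Weil--Deligne representations, and the superscript is Frobenius
semisimplification.

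Barnet-Lamb, Gee, Geraghty and Taylor \cite[Theorem A]{BLGGT2} showed, for $L$
imaginary, that the two sides have the same semisimplification, and that they
are isomorphic if $\Pi$ has Shin-regular weight, in particular if $n$ is odd.
The monodromy operator $N$ in the remaining cases was determined in \cite{C2},
and we know of no other proof. The recent work \cite{AHTW} removes the
self-duality hypothesis from the semisimplified statement, but gives only an
upper bound for $N$.

We begin with the usual reduction to purity \cite{TY,C2}. A Weil--Deligne
representation is \emph{mixed} if it has an increasing filtration such that
Frobenius acts on $\gr_j$ with Weil numbers of weight $j$ as eigenvalues. It is
\emph{pure of weight $w$} if, in addition, its weights lie in $w+\Z$ and
$N^h:\gr_{w+h}\to\gr_{w-h}$ is bijective for all $h>0$. Purity passes to direct
summands, and is insensitive to Frobenius semisimplification and to finite
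extension of the local field. Moreover, a pure Frobenius semisimple
representation is determined by its semisimplification \cite[Lemma 1.4]{TY}.

We may assume that $L$ is imaginary. Indeed, if it is totally real, adjoin an
imaginary quadratic field in which $l$ splits, avoiding the finitely many for
which the base change of $\Pi$ is not cuspidal; neither side of the theorem
changes. The right-hand side is pure, as a consequence of temperedness
(\cite[Theorem 1.2]{C1}, \cite[Proposition 1.1]{BLGGT1}). By \cite{BLGGT2} it
therefore remains to prove that
\[
W:=\WD\bigl(R_l(\Pi)|_{\Gal(\bar L_y/L_y)}\bigr)^{F\text{-}ss}
\]
is pure, and we may and do assume that $n$ is even.

The tensor square of $W$ occurs in the cohomology of a Shimura variety whose
integral model is locally a product of two semistable schemes. Mokrane's
spectral sequence does not apply to such a model, and most of \cite{C2} is
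devoted to building one that does, from a doubly filtered variant of the
de Rham--Witt complex. A blow-up makes the model semistable, but at a price. The
$\Pi$-part of the cohomology of each old stratum lies in a single degree. This
fails for the new strata, so the argument for degeneration at $E_1$ is lost.

Our observation is that the differentials need not be computed: it is enough to
compare them with their $l'$-adic counterparts, for a prime $l'\neq l$. The
cohomology of the new strata is generated from that of the old ones by
pull-backs and push-forwards. A chain of such operations which starts and ends
on old strata acts on $\Pi$-parts, for reasons of degree, either as zero or as
a locally constant integer. These integers do not depend on the cohomology
theory, and they determine the $\Pi$-part of the $E_1$ page together with $d_1$
and $N$. So purity can be carried over from \cite{C1}. This replaces Sections 3
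and 4 of \cite{C2}, and uses $p$-adic Hodge theory only in the classical
semistable case.

The automorphic part of the proof, and the use of the Katz--Messing theorem on
the old strata, follow \cite{TY,BLGGT1,C1,C2}. The blow-up is a known one
\cite{GS,Ha,Sa}. Saito \cite{Sa} used correspondences on strata to prove that
traces are independent of the coefficient prime. The closest precedents for our
comparison are \cite{I,RX}, where the strata have cohomology spanned by
algebraic cycles and the $E_1$ page thereby acquires a rational structure. We
use a relative form of this idea, with correspondences over a base in the sense
of \cite{CoH}, and with the familiar device of reading off generators of
cohomology from the class of the diagonal (see for instance \cite{ES}).

Section 2 recalls what we need about Shimura varieties and reduces the theorem
to a statement on their cohomology. Section 3 describes the blow-up and its
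strata. Section 4 compares the two weight spectral sequences, and Section 5
completes the proof of Theorem \ref{main}.

\section{Shimura varieties}

This section contains nothing new. As in the proofs of Corollary 5.9 and
Theorem 7.4 of \cite{C1}, choose CM fields $L\subset F'\subset F$ with the
following properties.
\begin{itemize}
\item $F'/L$ is soluble and Galois. We have $F'=EF_1$ and $F=EF_2$, where $E$
is an imaginary quadratic field in which $l$ splits, $F_2/F_1$ is a quadratic
extension of totally real fields, and $F_1\neq\Q$.
\item The base changes $\Pi_{F'}$ and $\Pi_F$ are cuspidal.
\item Some place $\fp\mid y$ of $F'$ splits as $\fp_1\fp_2$ in $F$, and
$\Pi_{F',\fp}$ has a non-zero Iwahori-fixed vector.
\item $F$ and $\Pi_F$ are ramified only above the set $\mathrm{Spl}$ of
rational primes all of whose places in $F_2$ split in $F$.
\end{itemize}
Put $K=F'_\fp=F_{\fp_1}=F_{\fp_2}$, with uniformizer $\varpi$ and residue field
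$k$. Fix a prime $l'\neq l$ split in $E$ and an isomorphism
$\iota_{l'}:\Qb_{l'}\to\C$. The letter $\lambda$ stands for either $l$ or $l'$,
and we identify $\Qb_\lambda$ with $\C$ through $\iota_\lambda$.

By \cite[Lemma 2.1]{C1} there is a PEL datum on $F^n$ whose unitary similitude
group $G$ is quasi-split at all finite places, and has signature $(1,n-1)$ at
two embeddings exchanged by $\Gal(F/F')$ and $(0,n)$ at the other infinite
places. Its Shimura varieties $X_U/F'$ are smooth and projective of dimension
$2n-2$. By \cite[Lemma 7.2]{Sh} there are an algebraic Hecke character $\psi$
of $E$ and an irreducible algebraic representation $\xi$ of $G$ such that the
representation $\Pi^1=\psi\otimes\Pi_F$ of $G(\A_E)$ is invariant under
$\Gal(E/\Q)$ and is cohomological for the base change of $\xi$. We may take
$\psi$ ramified only above $\mathrm{Spl}$, and unramified at $\fp|_E$.

The representation $\xi$ gives lisse $\Qb_\lambda$-sheaves $\cL_\lambda$ on
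$X_U$. There are integers $m,t\geq0$, independent of $\lambda$, such that
$\cL_\lambda(-t)$ is a direct summand of $R^m\pr_*\Qb_\lambda$, where
$\pr:\cA^m\to X_U$ is the $m$-th power of the universal abelian scheme
\cite[III.2]{HT}. Put $w=2n-2+m-2t$.

Let $\fS\subset\mathrm{Spl}$ be a sufficiently large finite set, containing $l$,
$l'$ and the primes at which $F$ or $\Pi^1$ is ramified. Let $\mathcal R$ be the
set of irreducible admissible representations of $G(\A^\infty)$ which are
unramified outside $\fS$ and have base change $\Pi^{1,\infty}$. Fix a level $U$
which is hyperspecial outside $\fS$, Iwahori at $\fp_1$ and $\fp_2$, and
$\Z_l^\times$ on the similitude factor at $l$. We take its other factors small
enough that the moduli problem is representable and that $\pi^U\neq0$ for all
$\pi\in\mathcal R$. Let $\mathcal H$ be the spherical Hecke algebra outside
$\fS$. For a finite-dimensional $\mathcal H$-module $H$, let $H[\Pi]$ be the sum
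of the generalized eigenspaces for those characters of $\mathcal H$ whose base
change agrees with $\Pi^1$ outside $\fS$.

Let $X/\cO_K$ be the projective integral model of $X_U$ defined in
\cite[\S2.2]{C1}. The abelian scheme $\cA$, the sheaf $\cL_{l'}$ and the
prime-to-$l$ Hecke correspondences extend to it. Its special fiber contains
Hecke-stable Cartier divisors $X_{1,i}$ and $X_{2,j}$ of $X$, for
$1\leq i,j\leq n$. For a pair $\sigma=(S,T)$ of non-empty subsets of
$\{1,\dots,n\}$ put
\[
X_\sigma=\bigcap_{i\in S}X_{1,i}\cap\bigcap_{j\in T}X_{2,j},
\qquad|\sigma|=\#S+\#T.
\]
We quote the following from \cite{C1}. The three parts are, respectively,
Proposition 2.8, Proposition 5.10, and Corollary 7.3 with its proof.

\begin{prop}[Caraiani]\label{input}
\leavevmode
\begin{enumerate}
\item Let $z$ be a closed point of $X$, and put $S=\{i:z\in X_{1,i}\}$ and
$T=\{j:z\in X_{2,j}\}$. These sets are non-empty, and the completed strict local
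ring at $z$ is
\[
\cO_{\breve K}[[x_1,\dots,x_n,y_1,\dots,y_n]]\Big/
\Bigl(\prod_{i\in S}x_i-\varpi,\ \prod_{j\in T}y_j-\varpi\Bigr),
\]
where $\breve K$ is the completed maximal unramified extension of $K$. For
$i\in S$ and $j\in T$, the divisors $X_{1,i}$ and $X_{2,j}$ have equations $x_i$
and $y_j$.
\item $H^i(X_{\sigma,\bar k},\cL_{l'})[\Pi]=0$ for $i\neq2n-|\sigma|$.
\item $\WD(H^i(X_{\bar K},\cL_{l'})[\Pi])$ is zero for $i\neq2n-2$, and is pure
of weight $w$ for $i=2n-2$.
\end{enumerate}
\end{prop}

We also need the semisimplification of the global cohomology. Write
\[
\varinjlim_{U'}H^i(X_{U',\bar F'},\cL_l)=\bigoplus_\pi\pi\otimes R^i(\pi).
\]
The next statement is the stable case of \cite[Theorem 1.3]{SS}, written out for
our signature. It concerns only good places.

\begin{prop}[Scholze--Shin]\label{square}
There is a non-zero integer $C$ such that, for almost all places $\fq$ of $F$ of
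degree one over $\Q$,
\[
\sum_{\pi\in\mathcal R}\sum_i(-1)^i[R^i(\pi)]
=C\,[R_l(\Pi_F)^{\otimes2}\otimes\chi]
\]
as virtual representations of the Weil group of $F_\fq$. Here $\chi$ is the
$l$-adic character attached to $\psi$.
\end{prop}

In \cite{SS} the right-hand side is written as the local parameter composed with
the representation of the $L$-group given by the Shimura datum. For us that
representation is the tensor product of the similitude character and two
standard representations. The latter give the parameters of $\Pi_F$ at the two
places above $\fq|_{F'}$, and these agree because $\Pi_F$ comes from $F'$.

\begin{cor}\label{reduction}
If Proposition \ref{input}(3) holds with $l$ in place of $l'$, then $W$ is pure.
\end{cor}

\begin{proof}
Since $\pi^U\neq0$ for $\pi\in\mathcal R$, the Galois representation
$M^i=\bigoplus_{\pi\in\mathcal R}R^i(\pi)$ is a direct summand of
$H^i(X_{U,\bar F'},\cL_l)[\Pi]$. So $M^i=0$ for $i\neq2n-2$, and $M=M^{2n-2}$ is
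pure of weight $w$ at $\fp$. As $M$ occurs in
$H^{2n-2+m}(\cA^m_{\bar F'},\Qb_l)(t)$, it is de Rham above $l$, and its
Frobenius eigenvalues at almost all places have weight $w$. By Proposition
\ref{square} and Chebotarev's theorem, the semisimplification of
$M|_{\Gal(\bar F/F)}$ is a positive multiple of
$R_l(\Pi_F)^{\otimes2}\otimes\chi$. Under these conditions, purity at a place
passes to the semisimplification \cite[Lemma 1.7]{TY}. The character $\chi$ is
pure at every place. Hence $W_1\otimes W_1$ is pure of some weight $w'$, where
$W_1$ is the restriction of $W$ to the Weil group of $K$.

In particular the Frobenius eigenvalues on $W_1$ are Weil numbers, since their
squares are. An indecomposable summand $W_2$ of $W_1$ has the form
$\mathrm{Sp}_s(r)$ with $r$ irreducible, so it is pure of some weight $w''$. Now
$W_2\otimes W_2$ is a summand of $W_1\otimes W_1$, and the average of its weights
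is $2w''$. Thus $w''=w'/2$ for every $W_2$, so $W_1$ and $W$ are pure.
\end{proof}

\section{A semistable model}

\subsection{The blow-up}

In this section and the next, $Z$ is an equidimensional projective
$\cO_K$-scheme with effective Cartier divisors $Z_{1,i}$ and $Z_{2,j}$, for
$1\leq i,j\leq n$. We assume the following at each closed point $z$. The sets
$S=\{i:z\in Z_{1,i}\}$ and $T=\{j:z\in Z_{2,j}\}$ are non-empty, and some Zariski
neighborhood of $z$ has a smooth morphism to
\[
M_{S,T}=\Spec\cO_K[x_i,y_j:i\in S,\,j\in T]\Big/
\Bigl(\prod_{i\in S}x_i-\varpi,\ \prod_{j\in T}y_j-\varpi\Bigr)
\]
under which $x_i$ and $y_j$ become equations of $Z_{1,i}$ and $Z_{2,j}$. We
define $Z_\sigma$ in the same way as $X_\sigma$. It is smooth and projective over
$k$, of pure codimension $|\sigma|-2$ in the special fiber. Let
$Z_\sigma^\circ\subset Z_\sigma$ be the complement of the divisors not indexed by
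$\sigma$.

\begin{rem}\label{charts}
The scheme $X$ of Section 2 satisfies these assumptions. Indeed, choose Zariski
local equations of the divisors through $z$, and rescale one in each family so
that both products equal $\varpi$. They differ by units from the coordinates in
Proposition \ref{input}(1), so they can replace those coordinates. The resulting
morphism to $M_{S,T}$ is therefore smooth at $z$. Being smooth over $X$, the
scheme $\cA^m$ with the pulled-back divisors satisfies the assumptions too.
\end{rem}

Let $\beta:\tilde Z\to Z$ be the blow-up of the product, over all $i$ and $j$, of
the ideals
\[
\cO_Z(-Z_{1,1}-\dots-Z_{1,i})+\cO_Z(-Z_{2,1}-\dots-Z_{2,j}).
\]
It is an isomorphism on generic fibers. For $v=(i,j)$ let $V_v$ be the reduced
union of the irreducible components common to $\beta^*Z_{1,i}$ and
$\beta^*Z_{2,j}$; it may be empty or disconnected. For a non-empty subset
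$I\subset\{1,\dots,n\}^2$ put
\[
V_I=\bigcap_{v\in I}V_v,\qquad V_I^\circ=V_I\setminus\bigcup_{v\notin I}V_v,
\]
and let $\sigma(I)$ be the pair formed by the two projections of $I$.

\begin{lem}\label{blowup}
\leavevmode
\begin{enumerate}
\item $\tilde Z$ is strictly semistable. Its special fiber is $\sum_vV_v$, and
each $V_I$ is smooth over $k$, of pure codimension $\#I$ in $\tilde Z$.
\item $\beta$ induces a morphism $\beta_I:V_I\to Z_{\sigma(I)}$ which maps
$V_I^\circ$ into $Z^\circ_{\sigma(I)}$. Zariski locally on $Z^\circ_{\sigma(I)}$,
the scheme $V_I^\circ$ is either empty or the product of the base with a split
torus.
\end{enumerate}
\end{lem}

\begin{proof}
The construction commutes with smooth base change, so we compute on $M_{S,T}$,
renumbering $S$ and $T$ in increasing order as $\{1,\dots,r\}$ and
$\{1,\dots,s\}$. Put $a_i=x_1\cdots x_i$ and $b_j=y_1\cdots y_j$ for $0<i<r$ and
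$0<j<s$. The scheme $M_{S,T}$ is flat over $\cO_K$, and its generic fiber is the
torus with coordinates $a_i,b_j$. The blow-up makes each ideal $(a_i,b_j)$
invertible. So, in the local ring at any of its points, the two sequences can be
merged into a single one
\[
1=c_0\mid c_1\mid\dots\mid c_{r+s-2}\mid c_{r+s-1}=\varpi,
\]
where $c_1,\dots,c_{r+s-2}$ is a shuffle of the $a_i$ and the $b_j$.

For a given shuffle, the locus where all the ratios $u_e=c_e/c_{e-1}$ are regular
is the standard affine chart of the blow-up obtained by adjoining them. The $x_i$
and $y_j$ are products of the $u_e$, and $u_1,\dots,u_{r+s-2}$ are algebraically
independent over $K$. Hence this chart is
\[
\Spec\cO_K[u_1,\dots,u_{r+s-1}]/(u_1\cdots u_{r+s-1}-\varpi).
\]
Give $u_e$ the label $(i,j)$ if the list $c_1,\dots,c_{e-1}$ contains $i-1$ of
the $a$'s and $j-1$ of the $b$'s. The labels are distinct. Moreover $x_i$ is the
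product of the coordinates whose label has first entry $i$, and $y_j$ is the
product of those whose label has second entry $j$. So on this chart $V_v$ is cut
out by the coordinate labeled $v$, and is empty if there is no such coordinate.
This proves (1), and shows that on $\tilde Z$
\begin{equation}\label{pullback}
\beta^*Z_{1,i}=\sum_jV_{(i,j)},\qquad\beta^*Z_{2,j}=\sum_iV_{(i,j)}.
\end{equation}

The first assertion of (2) follows from \eqref{pullback}. For the second we may
work on $M_{S,T}$ with $(S,T)=\sigma(I)$, where the stratum $Z_{\sigma(I)}$ is
$\Spec k$. By \eqref{pullback}, the divisors of the $a_i$ and $b_j$ are sums of
the $V_v$. So whether $a_i/b_j$, or its inverse, is regular at a point of
$V_I^\circ$ depends only on $I$. It follows that $V_I^\circ$ is contained in every
chart which it meets. In such a chart it is the locus where exactly the
coordinates labeled by $I$ vanish, which is a split torus over $k$.
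\end{proof}

\subsection{The cohomology of the strata}

Fix an embedding of the Witt ring $W(k)$ in $\Qb_l$. For $P$ smooth and
projective over $k$ put
\[
H^i_l(P)=H^i_{\mathrm{cris}}(P/W(k))\otimes_{W(k)}\Qb_l,\qquad
H^i_{l'}(P)=H^i(P_{\bar k},\Qb_{l'}).
\]
We trivialize Tate twists and regard both as Weil cohomology theories with
complex coefficients (see \cite{GM} for the first). We write $H_\lambda(P)$ for
the sum over all degrees.

By a \emph{word} we mean a formal composite, possibly empty, of pull-backs and
push-forwards along the morphisms $\beta_I:V_I\to Z_{\sigma(I)}$ and the
inclusions $\kappa:V_{I\cup\{v\}}\to V_I$. A word from a stratum $P$ to a stratum
$Q$ gives a map $H_\lambda(P)\to H_\lambda(Q)$ in each theory, with the same
shift of degree in both.

\begin{lem}\label{generation}
The space $H_\lambda(V_I)$ is spanned by the images of the words from the various
$Z_\sigma$ to $V_I$. An element of $H_\lambda(V_I)$ which is killed by all words
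from $V_I$ to the various $Z_\sigma$ is zero.
\end{lem}

\begin{proof}
Put $P=V_I$ and $\sigma=\sigma(I)$. By Lemma \ref{blowup}(2), the scheme
$V_I^\circ\times P$ is, Zariski locally over $Z_\sigma^\circ\times P$, an open
subset of an affine space. Flat pull-back between their Chow groups is therefore
surjective, by the localization sequence, homotopy invariance and noetherian
induction \cite[Propositions 1.8 and 1.9]{F}. We apply this to the diagonal
$\Delta\subset V_I\times P$. Taking closures and using the localization sequence
again, we find cycles $\alpha$ on $Z_\sigma\times P$ and $\alpha_v$ on
$V_{I\cup\{v\}}\times P$ such that
\[
[\Delta]=(\beta_I\times1)^*\alpha+\sum_{v\notin I}(\kappa\times1)_*\alpha_v
\]
in the Chow group of $V_I\times P$. Letting both sides act as correspondences
from $P$ to $V_I$ gives
\[
H_\lambda(V_I)=\beta_I^*H_\lambda(Z_\sigma)
+\sum_{v\notin I}\kappa_*H_\lambda(V_{I\cup\{v\}}).
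\]
The first assertion follows by descending induction on $\#I$. The second follows
from the first by Poincar\'e duality, since the transpose of a word is a word.
\end{proof}

\begin{lem}\label{support}
Let $\omega$ be a word from $Z_\sigma$ to $Z_\tau$. Put $\rho=\sigma\cup\tau$,
the union being taken in each entry, and let $f:Z_\rho\to Z_\sigma$ and
$g:Z_\rho\to Z_\tau$ be the inclusions. There is a cycle $\gamma$ of pure
codimension on $Z_\rho$, independent of $\lambda$, such that
\[
\omega(x)=g_*([\gamma]\cup f^*x)\qquad\text{for all }x\in H_\lambda(Z_\sigma).
\]
\end{lem}

\begin{proof}
All the strata are schemes over $Z$. Pull-back and push-forward along a
$Z$-morphism are given by its graph, which lies in the fiber product over $Z$.
The composite of correspondences supported on $P\times_ZQ$ and on $Q\times_ZR$ is
represented by a cycle supported on $P\times_ZR$, because an intersection product
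on a smooth variety is represented on the intersection of the supports
\cite[\S8.1]{F}. So $\omega$ is given by a cycle $\gamma$ on
$Z_\sigma\times_ZZ_\tau=Z_\rho$. It has pure codimension because all the strata
are equidimensional. The stated formula is now the projection formula.
\end{proof}

\section{Comparing the weight spectral sequences}

Consider two finite \'etale $\cO_K$-morphisms $p_1,p_2:Z'\to Z$ such that each of
the divisors $Z_{1,i}$, $Z_{2,j}$ has the same pull-back under both. Then $Z'$
satisfies the assumptions of Section 3. Its blow-up and all its strata are
obtained from those of $Z$ by base change along either $p_1$ or $p_2$. Hence
$p_{1*}p_2^*$ acts on $H_\lambda(Z_\sigma)$, on $H_\lambda(V_I)$ and on
\[
D^i_\lambda:=\WD\bigl(H^i(Z_{\bar K},\Qb_\lambda)\bigr).
\]
By base change it commutes with all words, and also with pull-back and
push-forward along the inclusions among the $Z_\sigma$. We call a $\C$-linear
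combination of such pairs an \emph{\'etale correspondence}. \'Etale
correspondences can be composed by taking fiber products.

Fix an \'etale correspondence $\Gamma$. If $\Gamma$ acts on a finite-dimensional
space $H$, let $H\{\Gamma\}$ be the generalized eigenspace for the eigenvalue
$1$. This is a functorial direct summand of $H$. Throughout this section we
assume that there is an integer $d$ such that, for all $\sigma$,
\begin{equation}\label{hyp}
H^i_{l'}(Z_\sigma)\{\Gamma\}=0\quad\text{unless }i=d-|\sigma|.
\end{equation}

By Katz and Messing \cite[Theorem 2]{KM}, an algebraic self-correspondence of
degree zero of a smooth projective $k$-scheme has the same trace on $H^i_l$ and
on $H^i_{l'}$. This extends by linearity to complex coefficients, and then, by
taking powers, to characteristic polynomials. In particular \eqref{hyp} also
holds for $H_l$.

\begin{lem}\label{scalar}
Let $\omega$ be a word from $Z_\sigma$ to $Z_\tau$. Either $\omega$ kills
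$H_\lambda(Z_\sigma)\{\Gamma\}$ for both $\lambda$, or $\sigma=\tau$ and $\omega$
acts on both spaces $H_\lambda(Z_\sigma)$ as multiplication by one and the same
locally constant function $Z_\sigma\to\Z$.
\end{lem}

\begin{proof}
We use the notation of Lemma \ref{support}. Let
$x\in H_\lambda(Z_\sigma)\{\Gamma\}$, so that $x$ has degree $d-|\sigma|$. If
$\rho\neq\sigma$, then $f^*x$ lies in
$H_\lambda^{d-|\sigma|}(Z_\rho)\{\Gamma\}=0$, and $\omega(x)=0$.

Suppose that $\rho\neq\tau$. The class $\omega(x)$ lies both in
$H_\lambda(Z_\tau)\{\Gamma\}$ and in the image of $g_*$, so it lies in
$g_*(H_\lambda(Z_\rho)\{\Gamma\})$. This last space is concentrated in degree
\[
d-|\rho|+2(|\rho|-|\tau|)>d-|\tau|,
\]
and again $\omega(x)=0$.

In the remaining case $\sigma=\rho=\tau$, and $\omega$ is cup product with
$[\gamma]$. If $\gamma$ has positive codimension, then $\omega(x)$ has degree
greater than $d-|\sigma|$ and vanishes. If it has codimension zero, it is a
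locally constant function.
\end{proof}

\begin{prop}\label{iso}
There are isomorphisms of graded vector spaces
$\theta_I:H_l(V_I)\{\Gamma\}\to H_{l'}(V_I)\{\Gamma\}$ which commute with all the
maps $\kappa^*$ and $\kappa_*$.
\end{prop}

\begin{proof}
We start on the strata $Z_\sigma$. The functions on $Z_\sigma$ which arise from
words in Lemma \ref{scalar} generate a $\Q$-algebra of locally constant functions
commuting with $\Gamma$ in both theories. This algebra has a basis of orthogonal
idempotents $e$ with sum $1$. The dimension of $eH^i_\lambda(Z_\sigma)\{\Gamma\}$
is the multiplicity of $1$ as an eigenvalue of $e\Gamma$, so it is independent of
$\lambda$ by Katz--Messing. We can therefore choose graded isomorphisms
\[
\theta_\sigma:H_l(Z_\sigma)\{\Gamma\}\to H_{l'}(Z_\sigma)\{\Gamma\}
\]
commuting with every $e$. By Lemma \ref{scalar},
\begin{equation}\label{commute}
\theta_\tau\,\omega=\omega\,\theta_\sigma
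\quad\text{for every word $\omega$ from $Z_\sigma$ to $Z_\tau$.}
\end{equation}

Now take finitely many words $\omega_a$ from strata $Z_{\sigma_a}$ to $V_I$, and
classes $x_a\in H_l(Z_{\sigma_a})\{\Gamma\}$. Put
\[
x=\sum_a\omega_a(x_a)\in H_l(V_I)\{\Gamma\},\qquad
x'=\sum_a\omega_a(\theta_{\sigma_a}x_a)\in H_{l'}(V_I)\{\Gamma\}.
\]
Since words commute with $\Gamma$, the first part of Lemma \ref{generation} shows
that every element of either space arises in this way. For any word $\omega$ from
$V_I$ to a stratum $Z_\tau$, equation \eqref{commute} applied to the words
$\omega\omega_a$ gives $\omega(x')=\theta_\tau\,\omega(x)$. So, by the second
part of Lemma \ref{generation}, we have $x=0$ if and only if $x'=0$. Hence
$\theta_I(x)=x'$ defines an isomorphism. By construction it preserves degrees and
commutes with $\kappa^*$ and $\kappa_*$.
\end{proof}

We now recall the classical weight spectral sequences of the projective, strictly
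semistable scheme $\tilde Z$. Order the indices $v$ and put
$V^{(r)}=\bigsqcup_{\#I=r}V_I$. For each $\lambda$ there is a spectral sequence
\begin{equation}\label{wss}
E_1^{-h,i+h}=\bigoplus_{j\geq\max(0,-h)}
H_\lambda^{i-2j-h}\bigl(V^{(2j+h+1)}\bigr)(-j-h)\ \Longrightarrow\ D^i_\lambda.
\end{equation}
For $\lambda=l'$ it is due to Rapoport and Zink \cite{RZ}; see also
\cite[\S2]{Sa}. For $\lambda=l$ it is Mokrane's \cite{Mo}, as completed by
Nakkajima \cite{Na1}, and the abutment is identified with $D^i_l$ by Tsuji's
semistable comparison theorem \cite{Ts}. These references establish the following
properties.
\begin{enumerate}
\item[(a)] The sequence degenerates at $E_2$, and $D^i_\lambda$ is mixed with
$\gr_{i+h}D^i_\lambda=E_2^{-h,i+h}$.
\item[(b)] Up to sign, $d_1$ maps the $j$-th summand to the $j$-th summand by the
alternating sum of the $\kappa_*$, and to the $(j+1)$-st summand by the
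alternating sum of the $\kappa^*$.
\item[(c)] On $\gr D^i_\lambda$, the operator $N$ is induced by the map
$\nu:E_1^{-h,i+h}\to E_1^{-h+2,i+h-2}$ which, up to sign, is the identity from
the $j$-th summand to the $(j+1)$-st. It is zero when the latter is absent.
\item[(d)] Everything is functorial for pull-back along finite \'etale morphisms.
\end{enumerate}
The signs depend only on the indices. The various conventions (see \cite{Na2})
differ by multiplying the summands, and $\nu$, by $\pm1$, and we use the same
convention for both $\lambda$.

Property (d) implies the same for push-forward along a finite \'etale map $p_1$.
Indeed, over each connected component of $\tilde Z$ take a finite \'etale Galois
cover $q$ which splits $p_1$. Then $q^*$ identifies the spectral sequence below
with the Galois invariants of the one above, and $q^*p_{1*}=\sum\tilde q^{\,*}$,
where $\tilde q$ runs over the lifts of $q$ through $p_1$. Thus $\Gamma$ acts on
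\eqref{wss}, by its natural actions on the $E_1$ page and on the abutment.

\begin{thm}\label{transfer}
Assume \eqref{hyp}. For every $i$ there is an isomorphism of graded vector spaces
\[
\gr D^i_l\{\Gamma\}\simeq\gr D^i_{l'}\{\Gamma\}
\]
which commutes with $N$. In particular $D^i_l\{\Gamma\}$ is zero, or is pure of
weight $i$, if and only if the same is true of $D^i_{l'}\{\Gamma\}$.
\end{thm}

\begin{proof}
Apply the exact functor $H\mapsto H\{\Gamma\}$ to \eqref{wss}. By (b) and (c),
the maps $\theta_I$ give an isomorphism between the two $E_1$ pages which
commutes with $d_1$ and $\nu$. Pass to $E_2$ and use (a).
\end{proof}

\begin{rem}
The maps $\theta_I$ need not commute with Frobenius. This does not matter for
purity, because the weight of a term of \eqref{wss} is determined by its
position.
\end{rem}

\section{Proof of the main theorem}

We return to the notation of Section 2. By Corollary \ref{reduction} and the
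reduction made in the introduction, Theorem \ref{main} follows from the next
proposition.

\begin{prop}
The representation $\WD(H^i(X_{\bar K},\cL_l)[\Pi])$ is zero for $i\neq2n-2$, and
is pure of weight $w$ for $i=2n-2$.
\end{prop}

\begin{proof}
Take $Z=\cA^m$, as Remark \ref{charts} allows, so that
$Z_\sigma=\pr^{-1}(X_\sigma)$. We need an \'etale correspondence which cuts out
both the coefficient sheaf and the $\Pi$-part.

By \cite[III.2]{HT} (see also \cite[\S2]{TY}) there is a $\C$-linear combination
$\varepsilon$ of endomorphisms of $\cA^m/X$ which, wherever $\lambda$ is
invertible, kills $R^j\pr_*\Qb_\lambda$ for $j\neq m$ and projects
$R^m\pr_*\Qb_\lambda$ onto $\cL_\lambda(-t)$. It is built in two steps. First, a
polynomial in the multiplications by one integer $\geq2$ on the separate factors
isolates the K\"unneth component of degree $(1,\dots,1)$. Then $\cL_\lambda(-t)$
is cut out of this component using permutations of the factors and the action of
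$F$ on each factor. We take the integer prime to $l$. The action of $F^m$ on the
K\"unneth component is multilinear, and $F$ is spanned over $\Q$ by elements which
act on $\cA$ as isogenies of degree prime to $l$. So we may assume that only
isogenies of degree prime to $l$ occur in $\varepsilon$. Then $\varepsilon$ is an
\'etale correspondence.

Only finitely many characters of $\mathcal H$ occur in the spaces
$H^i(X_{\sigma,\bar k},\cL_{l'})$ and $H^i(X_{\bar K},\cL_\lambda)$. Choose
$\phi\in\mathcal H$ with value $1$ on those whose base change agrees with $\Pi^1$
outside $\fS$, and value $0$ on the others. A double coset occurring in $\phi$
gives two finite \'etale maps to $X$, under which the divisors have the same
pull-backs, and a prime-to-$l$ quasi-isogeny between the two pull-backs of $\cA$.
Multiplying by an integer prime to $l$ makes the latter an isogeny, and only
rescales the action on $\cL_\lambda$. So the action of $\phi$ is also induced by
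an \'etale correspondence on $Z$. Let $\Gamma$ be its composite with
$\varepsilon$.

Applying the exact functor $H\mapsto H\{\Gamma\}$ to the Leray spectral sequences
for $\pr$ gives
\begin{align*}
H^{i+m}_{l'}(Z_\sigma)\{\Gamma\}
&\simeq H^i(X_{\sigma,\bar k},\cL_{l'})[\Pi](-t),\\
D^{i+m}_\lambda\{\Gamma\}
&\simeq\WD\bigl(H^i(X_{\bar K},\cL_\lambda)[\Pi](-t)\bigr).
\end{align*}
By Proposition \ref{input}(2), hypothesis \eqref{hyp} holds with $d=2n+m$. By
Proposition \ref{input}(3), the representation $D^{i+m}_{l'}\{\Gamma\}$ is zero
for $i\neq2n-2$, and for $i=2n-2$ it is pure of weight $w+2t=i+m$. By Theorem
\ref{transfer} the same holds for $D^{i+m}_l\{\Gamma\}$, which proves the
proposition.
\end{proof}

\begin{thebibliography}{BLGGT2}

\bibitem[AHTW]{AHTW} A'Campo, L., Hevesi, B., Thorne, J. A. and Whitmore, D.:
Local-global compatibility of automorphic Galois representations over CM fields
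at $p$, preprint (2026), arXiv:2607.11763.

\bibitem[BLGGT1]{BLGGT1} Barnet-Lamb, T., Gee, T., Geraghty, D. and Taylor, R.:
Local-global compatibility for $l=p$, I, Ann. Fac. Sci. Toulouse Math. 21 (2012),
57--92.

\bibitem[BLGGT2]{BLGGT2} Barnet-Lamb, T., Gee, T., Geraghty, D. and Taylor, R.:
Local-global compatibility for $l=p$, II, Ann. Sci. \'Ec. Norm. Sup\'er. 47
(2014), 165--179.

\bibitem[C1]{C1} Caraiani, A.: Local-global compatibility and the action of
monodromy on nearby cycles, Duke Math. J. 161 (2012), 2311--2413,
arXiv:1010.2188.

\bibitem[C2]{C2} Caraiani, A.: Monodromy and local-global compatibility for
$l=p$, Algebra Number Theory 8 (2014), 1597--1646, arXiv:1202.4683.

\bibitem[CH]{CH} Chenevier, G. and Harris, M.: Construction of automorphic Galois
representations, II, Camb. J. Math. 1 (2013), 53--73.

\bibitem[CoH]{CoH} Corti, A. and Hanamura, M.: Motivic decomposition and
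intersection Chow groups, I, Duke Math. J. 103 (2000), 459--522.

\bibitem[ES]{ES} Ellingsrud, G. and Str{\o}mme, S. A.: Towards the Chow ring of
the Hilbert scheme of $\mathbb P^2$, J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem[F]{F} Fulton, W.: Intersection theory, second edition, Springer-Verlag,
Berlin, 1998.

\bibitem[GM]{GM} Gillet, H. and Messing, W.: Cycle classes and Riemann--Roch for
crystalline cohomology, Duke Math. J. 55 (1987), 501--538.

\bibitem[GS]{GS} Gross, B. and Schoen, C.: The modified diagonal cycle on the
triple product of a pointed curve, Ann. Inst. Fourier 45 (1995), 649--679.

\bibitem[HT]{HT} Harris, M. and Taylor, R.: The geometry and cohomology of some
simple Shimura varieties, Ann. of Math. Studies 151, Princeton University Press,
2001.

\bibitem[Ha]{Ha} Hartl, U.: Semi-stability and base change, Arch. Math. 77
(2001), 215--221.

\bibitem[I]{I} Ito, T.: Weight-monodromy conjecture for $p$-adically uniformized
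varieties, Invent. Math. 159 (2005), 607--656.

\bibitem[KM]{KM} Katz, N. and Messing, W.: Some consequences of the Riemann
hypothesis for varieties over finite fields, Invent. Math. 23 (1974), 73--77.

\bibitem[Mo]{Mo} Mokrane, A.: La suite spectrale des poids en cohomologie de
Hyodo--Kato, Duke Math. J. 72 (1993), 301--337.

\bibitem[Na1]{Na1} Nakkajima, Y.: $p$-adic weight spectral sequences of log
varieties, J. Math. Sci. Univ. Tokyo 12 (2005), 513--661.

\bibitem[Na2]{Na2} Nakkajima, Y.: Signs in weight spectral sequences,
monodromy-weight conjectures, log Hodge symmetry and degenerations of surfaces,
Rend. Sem. Mat. Univ. Padova 116 (2006), 71--185.

\bibitem[RZ]{RZ} Rapoport, M. and Zink, T.: \"Uber die lokale Zetafunktion von
Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher
Charakteristik, Invent. Math. 68 (1982), 21--101.

\bibitem[RX]{RX} Raskind, W. and Xarles, X.: On the \'etale cohomology of
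algebraic varieties with totally degenerate reduction over $p$-adic fields,
J. Math. Sci. Univ. Tokyo 14 (2007), 261--291.

\bibitem[Sa]{Sa} Saito, T.: Weight spectral sequences and independence of $\ell$,
J. Inst. Math. Jussieu 2 (2003), 583--634.

\bibitem[SS]{SS} Scholze, P. and Shin, S. W.: On the cohomology of compact
unitary group Shimura varieties at ramified split places, J. Amer. Math. Soc. 26
(2013), 261--294, arXiv:1110.0232.

\bibitem[Sh]{Sh} Shin, S. W.: Galois representations arising from some compact
Shimura varieties, Ann. of Math. 173 (2011), 1645--1741.

\bibitem[TY]{TY} Taylor, R. and Yoshida, T.: Compatibility of local and global
Langlands correspondences, J. Amer. Math. Soc. 20 (2007), 467--493.

\bibitem[Ts]{Ts} Tsuji, T.: $p$-adic \'etale cohomology and crystalline
cohomology in the semi-stable reduction case, Invent. Math. 137 (1999), 233--411.

\end{thebibliography}
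\end{document}
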